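\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bE}{\overline{\mathbb{E}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tod}{\xrightarrow{d}}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}
\title{Limit laws for the volume of the zero cell of isotropic\\ Poisson hyperplane tessellations in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the zero cell of an isotropic Poisson hyperplane tessellation of $\R^n$ with distance exponent $r$. We prove that the logarithm of its volume is asymptotically normal as $n\to\infty$, for every sequence $r=r(n)$ bounded away from zero. The volume concentrates at its mean if and only if $r-2\log_2n+3\log_2\log_2n\to\infty$, and it is asymptotically lognormal at this threshold.
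\end{abstract}

\section{Introduction}

In high dimensions, most cells of a Poisson-Voronoi tessellation have almost the same volume. Alishahi and Sharifitabar \cite{AS} proved that the relative variance of the volume of the typical cell has the order $n^{-1/2}(16/27)^{n/2}$ in dimension $n$. H\"orrmann and Hug \cite{HH} extended this to the zero cells of a family of Poisson hyperplane tessellations indexed by a distance exponent $r>0$, where $r=n$ gives the typical Voronoi cell and $r=1$ the stationary tessellation. They found an integral formula for the variance and determined its order for $r=an$ with fixed $a>0$.

For smaller exponents their bounds leave a wide gap. The upper bound for the relative variance tends to zero if $r=b\sqrt n$ with $b>\sqrt8$, a condition which reappears in \cite{HHRT}, while the lower bound diverges only up to $r\approx\log_2n$. Later work has dealt with faces, thin shells and the shape of these cells; see \cite{HHRT,OR,IKM}. To our knowledge, no non-degenerate limit law for the volume as $n\to\infty$ was known for any exponent.

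\medskip

We obtain such a law for every sequence of exponents bounded away from zero. The model is described in Section 2. In Section 3, Theorem \ref{T1} gives an asymptotic formula for the second moment whenever $r\to\infty$, at any speed. The corresponding central limit theorem for the logarithm of the volume is Theorem \ref{T2} in Section 4. Section 5 treats exponents with a finite limit. There the mean and the variance of the logarithm are both of order $n$, and Theorem \ref{T3} identifies the two constants and proves asymptotic normality.

Section 6 collects the consequences. Corollary \ref{C1} closes the gap described above: the transition takes place in a window of bounded width around $r=2\log_2n-3\log_2\log_2n$. Corollary \ref{C2} sharpens the results of \cite{AS,HH} for $r=an$ to an asymptotic equality and a central limit theorem. Corollary \ref{C3} shows that the volume of the stationary zero cell is typically $(0.728\ldots+o(1))^n$ times its mean. Exponents tending to zero are not covered by our proofs.

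\medskip

In Section 5 we regard the zero cell as a perceptron with random margins. The formula for the mean is of the type predicted by Gardner \cite{Ga}. The combination of log-concavity with the cavity method is due to Shcherbina and Tirozzi \cite{ST} and was developed by Talagrand \cite{Ta}. For smooth concave potentials with quadratic confinement, the limiting free energy has recently been determined in \cite{CCM}, where one also finds the integration over the confinement parameter used below. Deriving a central limit theorem from the overlap of two correlated systems follows Chen, Dey and Panchenko \cite{CDP}. Fluctuations of perceptrons with even activation functions are studied in \cite{DGHL}. These results do not apply directly to the zero cell, which has infinitely many one-sided hard constraints and no confinement.

\section{Preliminaries}

Let $B^n$ be the unit ball, $\kappa_n$ its volume, and $\nu$ the uniform probability measure on $S^{n-1}$. For $e\in S^{n-1}$ and $s\in[0,1]$, comparison of a cap with a hemisphere gives
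\begin{equation}\label{cap}
G(s):=\nu\{u:\ip ue>s\}\le(1-s^2)^{(n-1)/2}.
\end{equation}
By $\xi$ we denote a standard normal variable and by $\Phi$ its distribution function, and we put $m_r:=\E\,\xi_+^r$. The standard Gaussian measure on $\R^n$ is $\mathsf N$, and $\PP_g,\E_g$ refer to a vector $g$ with law $\mathsf N$. All limits are taken as $n\to\infty$, with $r=r(n)\ge r_0>0$, and inequalities are asserted for large $n$. The constants $c,C>0$ do not depend on $n$ and may change from line to line.

As in \cite{HH}, consider a Poisson process of hyperplanes $\{x:\ip ux=t\}$, $u\in S^{n-1}$, $t>0$, with intensity measure $2\gamma\,t^{r-1}dt\,\nu(du)$, and let $Z_0$ be the cell containing the origin. A change of $\gamma$ only rescales $Z_0$. Hence the law of
\[
W:=V_n(Z_0)/\E[V_n(Z_0)]
\]
depends on $n$ and $r$ alone. We may therefore use a Poisson process $\eta$ on $\R^n\times(0,\infty)$ with intensity measure
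\[
\Lambda(d(g,t)):=\frac n{m_r}\,\mathsf N(dg)\,t^{r-1}dt
\]
and put $Z_0=\bigcap_{h\in\eta}h^-$, where $h^-:=\{x:\ip gx\le t\}$ for $h=(g,t)$. Indeed, the pairs $(g/\|g\|,t/\|g\|)$ form a process of the required type. Writing $h^+:=\R^n\setminus h^-$, we have $\Lambda\{h:x\in h^+\}=n\|x\|^r/r$, and thus
\begin{equation}\label{mean}
\bar V:=\E[V_n(Z_0)]=\int e^{-n\|x\|^r/r}dx=\kappa_n\,\Gamma\Big(\frac nr+1\Big)\Big(\frac rn\Big)^{n/r}.
\end{equation}
Let $\bar\mu$ be the probability measure with density $\bar V^{-1}e^{-n\|x\|^r/r}$, let $\bE$ denote integration with respect to $\bar\mu\otimes\bar\mu$, and put $K(x_1,x_2):=\Lambda\{h:x_1,x_2\in h^+\}$. By Fubini's theorem,
\begin{equation}\label{second}
\E[W^2]=\bE[e^K].
\end{equation}
For a probability measure $\mu$ on $\R^n$, we put $p=p_\mu(h):=\mu(h^+)$ and $L=L_\mu(h):=-\log\mu(h^-)$, also for $t\le0$, and we write $\bar p:=p_{\bar\mu}$. Then
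\begin{equation}\label{pint}
\int p_\mu\,d\Lambda=\frac nr\int\|x\|^r\mu(dx),\qquad \int p_\mu p_{\mu'}\,d\Lambda=\int K\,d(\mu\otimes\mu'),
\end{equation}
and $p=1-e^{-L}$ implies
\begin{equation}\label{elem}
L\le(1+L)p,\qquad 0\le L-p\le\min\{L,L^2/2\},\qquad 0\le L-p-p^2/2\le L^3.
\end{equation}

Besides the Mecke formula, we use the following facts from \cite[Chapters 18, 20, 21]{LP}; the last one goes back to \cite{PSTU}. Let $F=F(\eta)$ and $D_hF:=F(\eta+\delta_h)-F(\eta)$ be square integrable with respect to $\PP$ and $\PP\otimes\Lambda$. Let $\eta^s$ be obtained by keeping each point of $\eta$ with probability $s$ and adding an independent Poisson process of intensity $(1-s)\Lambda$, and put
\[
\Gamma_F:=\int_0^1\E\Big[\int D_hF(\eta)\,D_hF(\eta^s)\,\Lambda(dh)\,\Big|\,\eta\Big]ds.
\]
Then, with $d_W$ denoting the Wasserstein distance,
\begin{align}
\Var F=\E\,\Gamma_F&\le\E\int(D_hF)^2\,\Lambda(dh),\label{poinc}\\
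d_W(F-\E F,\xi)&\le\E|1-\Gamma_F|+\E\int|D_hF|^3\,\Lambda(dh).\label{stein}
\end{align}

If $r\le\log^2n$, we truncate the cell. Let $\varrho$ be the smallest $\rho$ with $Z_0\subset\rho B^n$ and $V_n(Z_0)\ge\kappa_n\rho^{-n}$. By Lemma \ref{radii} in the appendix there is a constant $R\ge1$ such that $\bar\mu(RB^n)\ge1-e^{-n}$ and $\PP(\varrho\ge R\rho)\le e^{-n}\rho^{-cn}$ for $\rho\ge1$. We call $\eta$ \emph{regular} if $\varrho<R$, and we put $Z:=Z_0\cap RB^n$. Only the points of $\eta$ in $\X:=\{(g,t):0<t<R\|g\|\}$ affect $Z$. If $f>0$ is nonincreasing along rays from the origin, then scaling shows that
\begin{equation}\label{trunc}
0\le\log\int_{Z_0}f-\log\int_Zf\le n\log_+(\varrho/R),\qquad\text{where}\quad\E\big[(n\log_+(\varrho/R))^2\big]\le Ce^{-n}.
\end{equation}

\section{An asymptotic formula for the variance}

Throughout this section and the next, $r\to\infty$. With $a:=r/n$, we define $\sigma=\sigma(n,r)>0$ by
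\begin{equation}\label{sigma}
\sigma^2:=\left(\frac{\Gamma(\frac1a+\frac12)}{\Gamma(\frac1a)}\right)^2\frac{(a+2)^{3/2}}{2\sqrt{\pi r(a+1)}}\left[\frac{4(a+1)^{a+1}}{(a+2)^{a+2}}\right]^{n/2}.
\end{equation}
For $r=o(\sqrt n)$ this simplifies to
\begin{equation}\label{sigmasmall}
\sigma^2\sim\sqrt{2/\pi}\;n\,r^{-3/2}\,2^{-r/2}.
\end{equation}

\begin{theorem}\label{T1}
If $r\to\infty$, then $\log(1+\Var W)\sim\sigma^2$.
\end{theorem}
\begin{proof}
By passing to subsequences, it suffices to consider two cases. For $r\ge\log^2n$, the assertion follows from \eqref{second} and Lemmas \ref{kernel} and \ref{large} below. For $r\le\log^2n$, Lemma \ref{typical} gives $\E[W^2]=e^{(1+o(1))\sigma^2}(1+O(e^{-cn/r^4}))$, and $e^{-cn/r^4}=o(\sigma^2)$ by \eqref{sigmasmall}.
\end{proof}

For $x_1,x_2\in\R^n$, let $2\psi$ be the angle between them, and put $Y_i:=n\|x_i\|^r/r$ and $\chi:=\cos^r\psi$. Under $\bar\mu\otimes\bar\mu$ the variables $Y_1,Y_2,\psi$ are independent, $Y_i$ is Gamma distributed with shape $n/r$, and $\sin^2\psi$ is Beta distributed with both parameters equal to $(n-1)/2$. We define
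\[
K^*:=\frac{2\sqrt{Y_1Y_2}\,\chi}{r\,c(2,r)\tan\psi},\qquad c(2,r):=\int_{-\pi/2}^{\pi/2}\cos^r\theta\,d\theta\sim\sqrt{\frac{2\pi}r}.
\]
Let $\mathbb Q$ be the probability measure with density $K^*/\bE K^*$ with respect to $\bar\mu\otimes\bar\mu$. Under $\mathbb Q$ the three variables remain independent, $Y_i$ has shape $n/r+1/2$, and $\tan^2\psi$ is the ratio of independent chi-square variables with $n-2$ and $n+r$ degrees of freedom. By Chernoff's bound,
\begin{equation}\label{Qtail}
\mathbb Q\Big(\tan^2\psi<\frac n{2(n+r)}\Big)\le e^{-cn}.
\end{equation}

\begin{lemma}\label{kernel}
We have $K\le\sqrt{Y_1Y_2}\,\chi$ and $K\le K^*$. If $r\tan^2\psi\to\infty$ and $\log(Y_1/Y_2)$ stays bounded, then $K/K^*\to1$. Moreover, $\int\bar p^2d\Lambda=\bE K\sim\bE K^*\sim\sigma^2$.
\end{lemma}
\begin{proof}
Write $\ip g{x_i}=\|x_i\|(\xi\cos\psi\pm\xi'\sin\psi)$ with an independent copy $\xi'$ of $\xi$. After weighting with $\xi_+^r/m_r$, the ratio $w=\xi'/\xi$ has the density $(1+w^2)^{-r/2-1}/c(2,r)$. Since $K=\frac n{rm_r}\E_g\min_i\ip g{x_i}_+^r$, the substitution $u=rw\tan\psi$ yields
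\[
K=\frac{\chi}{r\,c(2,r)\tan\psi}\int_{-r}^r\min\Big\{Y_1\Big(1+\frac ur\Big)^r,Y_2\Big(1-\frac ur\Big)^r\Big\}\Big(1+\frac{u^2}{r^2\tan^2\psi}\Big)^{-\frac r2-1}du.
\]
The minimum is at most $\sqrt{Y_1Y_2}$, which gives the first bound. It is also at most $\min\{Y_1e^u,Y_2e^{-u}\}$, whose integral over $\R$ is $2\sqrt{Y_1Y_2}$. This gives $K\le K^*$ and, by dominated convergence, the limit of $K/K^*$. Under $\mathbb Q$ the variable $\log(Y_1/Y_2)$ is tight, so that $K/K^*\to1$ in $\mathbb Q$-probability by \eqref{Qtail}. Hence
\[
\bE K\sim\bE K^*=\frac2{r\,c(2,r)}\left(\frac{\Gamma(\frac nr+\frac12)}{\Gamma(\frac nr)}\right)^2\frac{B(\frac{n-2}2,\frac{n+r}2)}{B(\frac{n-1}2,\frac{n-1}2)}.
\]
Stirling's formula, applied to the two Beta functions, leads to \eqref{sigma}.
\end{proof}

\begin{lemma}\label{large}
If $r\ge\log^2n$, then $\bE[e^K-1-K]=o(\sigma^2)$, $\sigma\to0$ and $\int\bar p^3d\Lambda=o(\sigma^3)$.
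\end{lemma}
\begin{proof}
We have $e^K-1-K\le K^*Ke^K$ and $K\le\chi(Y_1+Y_2)/2$. Under $\mathbb Q$, the sum $Y_1+Y_2$ has shape $j:=2n/r+1=o(n)$. Outside the event in \eqref{Qtail}, $\chi\le\chi_0:=e^{-c\min\{n,r\}}$. Since $(1-\chi/2)^{-1}\le2^\chi$, we obtain
\[
\E_{\mathbb Q}[Ke^K]\le j\,\E_{\mathbb Q}\big[\chi(1-\chi/2)^{-j-1}\big]\le j\chi_02^{(j+1)\chi_0}+j2^{j+1}e^{-cn}\to0.
\]
This proves the first assertion. The second follows from $(\bE K)^2\le2\bE[e^K-1-K]$.

Next, $\bar p(g,t)=\int G(t/(\|g\|\|x\|))\,\bar\mu(dx)$, where $G=0$ on $[1,\infty)$. Jensen's inequality, scaling in $t$ and $\int\bar p\,d\Lambda=n/r$ give
\[
\int\bar p^3d\Lambda\le\frac nr\cdot\frac{\int_0^1G(s)^3s^{r-1}ds}{\int_0^1G(s)s^{r-1}ds}.
\]
Put $\Upsilon(k):=\max_{s\in[0,1]}s^r(1-s^2)^{kn/2}$, so that $(\log\Upsilon)'(k)=-\frac n2\log(1+a/k)$. The denominator equals $r^{-1}\int\ip ue_+^r\,\nu(du)$, and the numerator is bounded by a Beta integral in view of \eqref{cap}. By Stirling's formula, up to factors between $(n+r)^{-C}$ and $(n+r)^C$, the numerator is at most $\Upsilon(3)$, the denominator is $\Upsilon(1)$, and $\sigma^2$ is $\Upsilon(2)/\Upsilon(1)$. Therefore
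\[
\sigma^{-3}\int\bar p^3d\Lambda\le(n+r)^C\exp\Big(-\frac n2\int_1^2\Big[\log\Big(1+\frac a{k+1}\Big)-\frac12\log\Big(1+\frac ak\Big)\Big]dk\Big).
\]
By concavity, the integrand is at least $(\frac k{k+1}-\frac12)\log(1+\frac ak)$. The right-hand side is thus at most $(n+r)^C(1+a)^{-cn}$, which tends to zero.
\end{proof}

For smaller exponents we use the set $\T$ of all pairs $(x_1,x_2)$ for which $|\|x_1\|-1|$, $|\|x_2\|-1|$ and $|\cos2\psi|$ are at most $r^{-2}$.

\begin{lemma}\label{typical}
If $r\le\log^2n$, then $K\sim\sigma^2$ uniformly on $\T$, and $\bE[(1+K)e^K\mathbf 1_{\T^c}]\le e^{-cn/r^4}$.
\end{lemma}
\begin{proof}
On $\T$ we have $Y_i\sim n/r$, $\tan\psi\to1$ and $\chi\sim2^{-r/2}$. So the first assertion follows from Lemma \ref{kernel} and \eqref{sigmasmall}. Chernoff's bound for $Y_i$ and \eqref{cap} give $\bE\mathbf 1_{\T^c}\le e^{-cn/r^4}$. By distinguishing whether $\cos2\psi$ is below $1/r$, between $1/r$ and $1/2$, or above $1/2$, we see that $\chi\le2^{1-r/2}+4\cos^22\psi$ for large $r$. Hence, again by \eqref{cap},
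\[
\bE e^{3K/2}\le\bE(1-3\chi/4)^{-2n/r}\le\bE4^{2n\chi/r}\le C\exp(Cn2^{-r/2}).
\]
Now use $(1+K)e^K\le4e^{5K/4}$ and H\"older's inequality with exponents $6/5$ and $6$.
\end{proof}

\section{A central limit theorem for growing exponents}

\begin{theorem}\label{T2}
Let $r\to\infty$.
\begin{enumerate}
\item[{\rm (a)}] If $r\ge\log^2n$, then $\sigma^{-1}\log W\tod\xi$.
\item[{\rm (b)}] If $r\le\log^2n$, then $\E\log W\sim-\sigma^2/2$, $\Var\log W\sim\sigma^2$ and $\sigma^{-1}(\log W-\E\log W)\tod\xi$.
\end{enumerate}
\end{theorem}

For part (b), we give the points of $\eta$ independent arrival times, uniform in $[0,1]$. Let $Z^{(s)}$ be the intersection of $RB^n$ with the half-spaces which have arrived by time $s$, and put
\[
M_s:=\int_{Z^{(s)}}e^{sn\|x\|^r/r}\,\bar\mu(dx),\qquad\mu_s(dx):=M_s^{-1}\mathbf 1_{Z^{(s)}}(x)\,e^{sn\|x\|^r/r}\,\bar\mu(dx).
\]
We write $p_s$ and $L_s$ for the functions associated with $\mu_s$. Observe that $M_0=\bar\mu(RB^n)$, that $M_1=V_n(Z)/\bar V$, and that the density of $\mu_s$ is nonincreasing along rays.

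\begin{proof}[Proof of Theorem \ref{T2}]
Let $I:=\sum_{h\in\eta}\bar p(h)-n/r$. Then $\E I=0$ and $\Var I=\bE K\sim\sigma^2$. By Lemma \ref{large} and Lemma \ref{compare} below, $\int\bar p^3d\Lambda=o(\sigma^3)$ in both cases. Hence $I/\sigma\tod\xi$ by \eqref{stein}.

(a) Since $\E D_hW=-\bar p(h)$, the Mecke formula gives $\E[WI]=-\bE K$. Consequently $\E(W-1+I)^2=\bE[e^K-1-K]=o(\sigma^2)$. Thus $(W-1)/\sigma\tod\xi$, and the assertion follows because $\sigma\to0$.

(b) By \eqref{trunc} we may replace $W$ by $M_1$. Since $D_h\log M_1=-L_1(h)$, inequality \eqref{poinc} and Lemma \ref{compare} give
\[
\Var(\log M_1+I)\le\E\int(L_1-\bar p)^2d\Lambda=o(\sigma^2).
\]
This yields the variance and the limit law. The function $s\mapsto\log M_s$ jumps by $-L_{s-}(h)$ when $h$ arrives. Between arrivals its derivative is $\int p_s\,d\Lambda$, by \eqref{pint}. The Mecke formula and Lemma \ref{compare} therefore give
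\[
\E\log M_1=\log M_0-\int_0^1\E\int(L_s-p_s)\,d\Lambda\,ds\sim-\frac{\sigma^2}2.\qedhere
\]
\end{proof}

To compare $\mu_s$ with $\bar\mu$ by means of Lemma \ref{typical}, we first need a lower bound for $M_s$.

\begin{lemma}\label{lower}
If $r\le\log^2n$, then $\PP(M_s<e^{-n/r^5})\le e^{-cn/r^7}$ for all $s\in[0,1]$.
\end{lemma}
\begin{proof}
Call a Borel set $A\subset S^{n-1}$ \emph{large} if $\nu(A)\ge e^{-2n/r}$. For such a set, let $p,L$ be associated with $\nu(\cdot\,|A)$. By \eqref{pint}, Lemma \ref{kernel} and \eqref{cap}, we have $\int p\,d\Lambda=n/r$ and
\[
\int p^2d\Lambda\le\frac nr\Big((3/4)^{r/2}+e^{2n/r}(3/4)^{(n-1)/2}\Big)\le ne^{-cr}.
\]
Put $\theta:=r^{-2}$. On $\{L\le r^2\}$, \eqref{elem} gives $e^{\theta L}-1\le\theta(p+2L^2)\le\theta(p+2(1+r^2)^2p^2)$. Lemma \ref{tails} (b) gives $\Lambda(L>\ell)\le ne^{-c\ell}$ for $r^2\le\ell\le n$. Hence, uniformly over large sets,
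\begin{equation}\label{step}
\int_{\{L\le n\}}(e^{\theta L}-1)\,d\Lambda\le\theta n\Big(\frac1r+e^{-cr}\Big),\qquad\Lambda(L>n)\le e^{-cn}.
\end{equation}

Represent the points of $\eta$ in $\X$ which have arrived by time $s$ as i.i.d.\ points $h_1,\dots,h_N$, where $N$ is an independent Poisson variable with mean $s\Lambda(\X)$. Put $A_j:=S^{n-1}\cap h_1^-\cap\dots\cap h_j^-$ and $l_j:=\log(\nu(A_{j-1})/\nu(A_j))$. Let $\tilde l_j:=l_j$ if $A_{j-1}$ is large and $l_j\le n$, and $\tilde l_j:=0$ otherwise. Successive conditioning and \eqref{step} yield
\[
\E\exp\Big(\theta\sum_{j\le N}\tilde l_j\Big)\le\exp\big(s\theta n(1/r+e^{-cr})\big).
\]
Thus $\sum_{j\le N}\tilde l_j\le sn/r+n/(2r^5)$ outside an event of probability $e^{-cn/r^7}$. By \eqref{step}, the probability that $A_{j-1}$ is large and $l_j>n$ for some $j\le N$ is at most $e^{-cn}$. Outside these two events, induction shows that all $A_j$ are large and $l_j=\tilde l_j$. Since $Z^{(s)}$ contains the segments from the origin to $A_N$, and $\bar V\le n\kappa_ne^{-n/r}$ by \eqref{mean}, we then have
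\[
M_s\ge\bar V^{-1}e^{-(1-s)n/r}\kappa_n\,\nu(A_N)\ge n^{-1}e^{-n/(2r^5)}\ge e^{-n/r^5}.\qedhere
\]
\end{proof}

\begin{lemma}\label{compare}
If $r\le\log^2n$, then $\int\bar p^3d\Lambda=o(\sigma^3)$ and, uniformly in $s\in[0,1]$,
\[
\E\int(L_s-\bar p)^2d\Lambda=o(\sigma^2),\qquad\E\int(L_s-p_s)\,d\Lambda\sim\sigma^2/2.
\]
\end{lemma}
\begin{proof}
Let $f:=(1+K)\mathbf 1_{\T^c}$. By Fubini's theorem,
\[
\E\Big[M_s^2\int f\,d(\mu_s\otimes\mu_s)\Big]\le\bE[e^{sK}f],\qquad\E\Big[M_s\int f\,d(\mu_s\otimes\bar\mu)\Big]\le\bE f.
\]
By Lemmas \ref{typical} and \ref{lower} and Markov's inequality, outside an event of probability $Ce^{-\sqrt n}$ we have
\begin{equation}\label{goodevent}
M_s\ge e^{-n/r^5}\quad\text{and}\quad\int f\,d(\mu\otimes\mu')\le e^{-\sqrt n}\quad\text{for }\mu,\mu'\in\{\mu_s,\bar\mu\}.
\end{equation}
By Lemma \ref{tails} (c), the exceptional event contributes $o(\sigma^2)$ to both expectations. Assume now that \eqref{goodevent} holds. Then \eqref{pint} and Lemma \ref{typical} show that the integrals of $p_s^2$, $p_s\bar p$ and $\bar p^2$ are all $(1+o(1))\sigma^2$. Hence $\int(p_s-\bar p)^2d\Lambda=o(\sigma^2)$.

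Since $h^+$ is convex, $\Lambda\{h:x_1,x_2,x_3\in h^+\}\le\frac nr\|(x_1+x_2+x_3)/3\|^r$. This is at most $\frac{2n}r3^{-r/2}$ if all three pairs lie in $\T$. If $(x_i,x_j)\notin\T$, we use the bound $K(x_i,x_j)$ instead. It follows that $\int p_s^3d\Lambda$ and $\int\bar p^3d\Lambda$ are at most $n3^{-r/2}$. As $3^{1/2}>2^{3/4}$, the first assertion follows from \eqref{sigmasmall}.

The density of $\mu_s$ is at most $e^{2n}/\kappa_n$, so that Lemma \ref{tails} (b) applies. We split the integral of $L_s^3$ at the levels $r^2$ and $n$, and use on the three parts \eqref{elem}, Lemma \ref{tails} (b), and the Cauchy-Schwarz inequality with Lemma \ref{tails} (b) and (c). This gives
\[
\int L_s^3\,d\Lambda\le(1+r^2)^3n3^{-r/2}+ne^{-cr^2}+e^{-cn}=o(\sigma^2).
\]
By \eqref{elem}, both $(L_s-p_s)^2$ and $|L_s-p_s-p_s^2/2|$ are at most $L_s^3$, which completes the proof.
\end{proof}

\section{A central limit theorem for bounded exponents}

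In this section $r(n)$ has a limit in $(0,\infty)$, which is denoted by $r$ in all limiting expressions. We need the functions
\[
\lambda(y):=\frac{\Phi'(y)}{\Phi(y)},\qquad d(y):=y+\lambda(y)>0,\qquad\tau(y):=-\lambda'(y)=\lambda(y)d(y).
\]
By \cite{Sa}, $\tau$ is strictly decreasing with values in $(0,1)$. For $q\ge0$ and $v>0$, we put
\[
y:=\frac{t-\sqrt q\,\xi}{\sqrt v},\qquad\A[f]:=\frac1{m_r}\int_0^\infty\E[f(t,\xi)]\,t^{r-1}dt.
\]
For $b\ge0$ we consider the equations
\begin{equation}\label{system}
\A[\tau(y)]=1-bv,\qquad\A[\lambda(y)^2]=q/v.
\end{equation}
Integration by parts in $\xi$ and in $t$ shows that, for all $(q,v)$,
\begin{equation}\label{parts}
\begin{gathered}
\A[\xi\lambda(y)]=\sqrt{q/v}\,\A[\tau(y)],\\
-r\A[\log\Phi(y)]=v^{-1/2}\A[t\lambda(y)]=(1+q/v)\A[\tau(y)]-\A[\lambda(y)^2].
\end{gathered}
\end{equation}
For a solution of \eqref{system}, the second line equals $1-b(q+v)$.

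\begin{theorem}\label{T3}
Let $r(n)\to r\in(0,\infty)$. For $b=0$, the system \eqref{system} has exactly one solution $(q,v)$. The numbers
\[
\phi_r:=-\frac12\Big(\log v+\frac qv\Big),\qquad\varsigma_r^2:=\A[\log^2\Phi(y)]-\frac{q^2}{2v^2}
\]
are positive, and
\[
\frac{\E\log W}n\to-\phi_r,\qquad\frac{\Var\log W}n\to\varsigma_r^2,\qquad\frac{\log W-\E\log W}{\varsigma_r\sqrt n}\tod\xi.
\]
\end{theorem}

Three lemmas lead to the proof. The first concerns the functional
\[
S(q,v):=\frac12\log v+\frac q{2v}+\A[\log\Phi(y)].
\]

\begin{lemma}\label{unique}
Let $(q,v)$ and $(q',v')$ solve \eqref{system} with parameters $b$ and $b'$. Then
\[
S(q',v')-S(q,v)\le\frac b2(q'+v'-q-v),
\]
with equality only if $(q,v)=(q',v')$. In particular, \eqref{system} has at most one solution for each $b\ge0$.
\end{lemma}
\begin{proof}
Put $y':=(t-\sqrt{q'}\xi)/\sqrt{v'}$, $\omega:=\sqrt{v'/v}$ and $U:=\log\Phi+\lambda^2/2$. By \eqref{system}, the left-hand side equals $\log\omega+\A[U(y')-U(y)]$. The function $d$ is increasing, and the derivative of $U$ is $\lambda(1-\tau)=\tau\cdot(\log d)'$. Hence $U$ is a strictly concave function of $\log d$, and
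\[
U(y')-U(y)\le\tau(y)\log\frac{d(y')}{d(y)}\le\omega\lambda(y)d(y')-(1+\log\omega)\tau(y),
\]
where the first inequality is strict unless $y=y'$. By \eqref{parts} and the Cauchy-Schwarz inequality,
\begin{align*}
\omega\A[\lambda(y)d(y')]&=v^{-1/2}\A[(t-\sqrt{q'}\xi)\lambda(y)]+\omega\A[\lambda(y)\lambda(y')]\\
&\le1-b(q+v)-\frac{\sqrt{qq'}}v(1-bv)+\frac{\sqrt{qq'}}v.
\end{align*}
Thus $S(q',v')-S(q,v)\le b(\sqrt{qq'}-q)+bv\log\omega\le\frac b2(q'-q)+\frac b2(v'-v)$. For $b=b'$, uniqueness follows by exchanging the two solutions.
\end{proof}

Now let $\beta=\beta(n)\to\infty$ with $\beta/n\to b\in[0,\infty)$. With a configuration $\eta$ we associate
\[
F_\beta:=\log\int_Ze^{-\beta\|x\|^2/2}dx,\qquad\mu(dx):=\mathbf 1_Z(x)\,e^{-\beta\|x\|^2/2-F_\beta}\,dx.
\]
Let $z$ be the barycentre of $\mu$, $q:=\|z\|^2$ and $v:=\int\|x-z\|^2\mu(dx)$. Adding a point $h$ replaces $\mu$ by $\mu_h:=\mu(\cdot\,|h^-)$, with barycentre $z_h$, and $D_hF_\beta=-L(h)$. We put $\alpha(h):=-\partial_tL(g,t)$.

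Quantities belonging to a second configuration carry a prime. We put $k:=\ip z{z'}$ and $\Pi=\Pi(\mu,\mu'):=(q,v,q',v',k)$. From now on, $\A$ is evaluated with $y=(t-\zeta)/\sqrt v$ and $y'=(t-\zeta')/\sqrt{v'}$, where $(\zeta,\zeta')$ is centred Gaussian with variances $q,q'$ and covariance $k$.

For regular configurations, $\mu$ and $\mu'$ have densities at most $C^n/\kappa_n$. Hence $\Pi$ lies in a fixed compact set on which $v,v'\ge c$, and Lemma \ref{tails} applies. With the functions $Q,Q'$ from that lemma, let $\X_*:=\{(g,t)\in\X:Q(g),Q'(g)\le n\}$. By the Cauchy-Schwarz inequality in $g$,
\begin{equation}\label{Xstar}
\Lambda(\X\setminus\X_*)\le e^{-cn}.
\end{equation}

\begin{lemma}\label{cavity}
Let $w$ be bounded and continuous on $\R^5$, and let $w_h$ denote either $w(\Pi(\mu_h,\mu'))$ or $w(\Pi(\mu_h,\mu'_h))$. Uniformly over pairs of regular configurations, we have $\int L^3d\Lambda\le Cn$ and
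\begin{align*}
\frac1n\int LL'\,d\Lambda&=\A[\log\Phi(y)\log\Phi(y')]+o(1),\\
\frac1n\int_{\X_*}w_h\,\alpha\,t\,d\Lambda&=w(\Pi)\,v^{-1/2}\A[t\lambda(y)]+o(1),\\
\frac1n\int_{\X_*}w_h\,\alpha\,\ip g{z'}\,d\Lambda&=w(\Pi)\,\frac kv\,\A[\tau(y)]+o(1),\\
\frac1n\int_{\X_*}w_h\,\alpha\,\ip g{z'-z'_h}\,d\Lambda&=w(\Pi)\sqrt{v'/v}\,\A[\lambda(y)\lambda(y')]+o(1).
\end{align*}
\end{lemma}
\begin{proof}
It suffices to consider a sequence of regular pairs along which $\Pi$ converges. The Brascamp-Lieb inequality \cite{BL} states that $\Var_\mu f\le\beta^{-1}\int\|\nabla f\|^2d\mu$, and likewise for $\mu\otimes\mu$. So $\|x-z\|^2-v\to0$ under $\mu$ and $\|x_1-x_2\|^2-2v\to0$ under $\mu\otimes\mu$, in probability. Expanding the square, as in \cite{DF}, we obtain
\[
\E_g\Big|\int e^{i\theta\ip g{x-z}}\mu(dx)-e^{-\theta^2v/2}\Big|^2\to0,\qquad\theta\in\R.
\]
Thus the law of $\ip g{x-z}$ under $\mu$ is asymptotically centred normal with variance $v$, in $\PP_g$-probability. This law is log-concave. If log-concave densities $f_n$ converge weakly to a normal density $f$, then $\sup_ue^{|u|}|f_n(u)-f(u)|\to0$; see \cite[Proposition 2]{CS}. We may take $(\zeta,\zeta')=(\ip gz,\ip g{z'})$. For fixed $t$, it follows that
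\[
L+\log\Phi(y),\qquad\alpha-\lambda(y)/\sqrt v,\qquad\ip g{z-z_h}-\sqrt v\,\lambda(y)
\]
tend to zero in $\PP_g$-probability, and the same holds for $\mu'$. Moreover, $|\int f\,d\mu_h-\int f\,d\mu|^2\le e^L\Var_\mu f$. Applied to linear functions and to $\|x\|^2$, this shows that $w_h-w(\Pi)\to0$ in $\PP_g$-probability.

It remains to justify the integration. By \eqref{Xstar}, Lemma \ref{tails} (c) and the Cauchy-Schwarz inequality, the integrals of $LL'$ and $L^3$ may also be restricted to $\X_*$. Since $L$ is convex in $t$, both $L(g,t)$ and $\alpha(g,t)$ are at most $L(g,t-1)\le Q\min\{1,e^{Q-t}\}$. By Jensen's inequality,
\[
|\ip g{z'_h}|\le\log\int e^{|\ip gx|}\mu'(dx)+L'(h)\le Q',
\]
and also $|\ip g{z'}|\le Q'$. Every integrand is therefore bounded by $C(1+t)(Q+Q')^3\min\{1,e^{Q-t}\}$. By Lemma \ref{tails} (a), the $L^2(\PP_g)$-norm of this bound on $\{Q,Q'\le n\}$ is at most $Ce^{-ct}$. Hence we can pass to the limit, first in $g$ and then in $t$. For the third formula we also use $\A[\zeta'\lambda(y)]=k\A[\tau(y)]/\sqrt v$.
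\end{proof}

\begin{lemma}\label{limits}
The system \eqref{system} has a solution $(q_b,v_b)$, and $(q,v)\to(q_b,v_b)$ in probability. If $b=0$ and the second configuration is $\eta^s$, then $k$ converges in probability to the unique maximizer $k(s)$ of $s\Psi(k)-k^2/(2v_0^2)$ on $[-q_0,q_0]$. Here $\Psi(k):=\A[\log\Phi(y)\log\Phi(y')]$, evaluated at $\Pi=(q_0,v_0,q_0,v_0,k)$.
\end{lemma}
\begin{proof}
Consider the pair $(\eta,\eta^s)$ for fixed $s\in[0,1]$. For $h\in\eta$, let $\alpha_h$ be the value of $\alpha(h)$ for the configuration $\eta-\delta_h$. Almost surely, $\|g\|\alpha_h$ is the integral of the density of $\mu$ over $Z\cap\partial h^-$. If $\eta$ is regular, the divergence theorem, applied to this density times the vector fields $x$ and $z'$, gives
\begin{equation}\label{div}
\sum_{h\in\eta\cap\X}\alpha_h\,t=n-\beta(q+v),\qquad\sum_{h\in\eta\cap\X}\alpha_h\ip g{z'}=-\beta k.
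\end{equation}
Given $h\in\eta\cap\X$, delete it from $\eta$, and from $\eta^s$ if it occurs there. Call $h$ \emph{good} if both resulting configurations are regular and $h$ lies in the set $\X_*$ determined by them. By the Mecke formula, \eqref{Xstar} and Lemma \ref{tails} (c), the expected number of points which are not good is at most $e^{-cn}$. A good point contributes at most $n^2$ in absolute value to either sum, and the right-hand sides are always $O(n)$. Hence \eqref{div} holds with the sums restricted to good points, up to an error tending to zero in $L^1$.

We multiply by $w(\Pi)/n$ and take expectations. We apply the Mecke formula separately to the points of $\eta$ which belong to $\eta^s$ and to those which do not; their intensities are $s\Lambda$ and $(1-s)\Lambda$. In the first case $z'$ becomes $z'_h$, and in the second it is unchanged. As $w$ is arbitrary, Lemma \ref{cavity} shows that every subsequential limit law of $\Pi$ is concentrated on the solutions of
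\begin{equation}\label{limeq}
v^{-1/2}\A[t\lambda(y)]=1-b(q+v),\qquad k\big(\A[\tau(y)]+bv\big)=s\sqrt{vv'}\,\A[\lambda(y)\lambda(y')].
\end{equation}
For $s=1$ we have $k=q$ and $y'=y$, and then \eqref{limeq} and \eqref{parts} imply \eqref{system}. Together with Lemma \ref{unique}, this proves the first assertion.

Let $b=0$. Gaussian integration by parts gives $\Psi'(k)=\A[\lambda(y)\lambda(y')]/v_0$ and
\[
v_0^2\,\Psi''(k)=\A[\tau(y)\tau(y')]<\A[\tau(y)]=1.
\]
So $s\Psi(k)-k^2/(2v_0^2)$ is strictly concave. The second equation in \eqref{limeq} now reads $k=sv_0^2\Psi'(k)$, and hence $k=k(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
First take $\beta=n^{1/4}$. By \eqref{trunc}, the $L^2$-norm of $F_\beta-\log V_n(Z_0)$ is $O(n^{1/4})$, so it suffices to study the fluctuations of $F_\beta$. Irregular configurations are negligible by Lemma \ref{tails} (c). Hence Lemmas \ref{cavity} and \ref{limits} give $\E\int|D_hF_\beta|^3\Lambda(dh)\le Cn$ and, by bounded convergence in $s$,
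\[
\frac1n\Gamma_{F_\beta}\to\int_0^1\Psi(k(s))\,ds>0\qquad\text{in }L^1.
\]
The function $s\mapsto\max_k[s\Psi(k)-k^2/(2v_0^2)]$ is convex and Lipschitz, vanishes at $0$ and has the subgradient $\Psi(k(s))$. Since $k(1)=q_0$, the integral equals $\Psi(q_0)-q_0^2/(2v_0^2)=\varsigma_r^2$. The variance asymptotics and the limit law now follow from \eqref{poinc} and \eqref{stein}.

For the mean, put $\rho_b:=q_b+v_b$ and $\cP(b):=S(q_b,v_b)-b\rho_b/2$. By Lemma \ref{unique}, $\cP(b)=\max_{b'\ge0}[S(q_{b'},v_{b'})-b\rho_{b'}/2]$, and therefore
\begin{equation}\label{envelope}
\cP(0)-\cP(b)=\frac12\int_0^b\rho_u\,du.
\end{equation}
On the other hand, $\partial_\beta F_\beta=-(q+v)/2\in[-R^2/2,0]$. Lemma \ref{limits}, with $\beta=nu$, thus yields
\begin{equation}\label{diff}
n^{-1}\E[F_0-F_{nb}]\to\cP(0)-\cP(b).
\end{equation}
From \eqref{parts} we obtain
\begin{equation}\label{strict}
1-b\rho_b=-r\A[\log\Phi(y)]>r\A[1-\Phi(y)]=\rho_b^{r/2}.
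\end{equation}
In particular $\rho_b<1/b$, so that $\A[\tau(y)]\to0$ as $b\to\infty$, by dominated convergence. Then \eqref{system} gives $bv_b\to1$. Hence $b\rho_b\to1$, $q_b/v_b\to0$ and $\cP(b)+\frac12\log(eb)\to0$ as $b\to\infty$. Moreover, by \eqref{trunc} and Lemma \ref{radii},
\[
\limsup_{n\to\infty}\Big|\frac1n\E F_{nb}-\frac12\log\frac{2\pi}{nb}\Big|\le Cb^{-r/2},
\]
with $C$ independent of $b$. Letting $b\to\infty$ in \eqref{diff}, we arrive at $n^{-1}\E F_0=\frac12\log(2\pi e/n)+\cP(0)+o(1)$. By \eqref{mean}, $n^{-1}\log\bar V=\frac12\log(2\pi e/n)-1/r+o(1)$. Thus $n^{-1}\E\log W\to\cP(0)+1/r$, which equals $-\phi_r$ by \eqref{strict}.

Finally, let $\bar\cP(b):=\max_{\rho>0}[\frac12\log\rho-\rho^{r/2}/r-b\rho/2]$. The maximizer $\bar\rho_b$ satisfies $1-b\bar\rho_b=\bar\rho_b^{r/2}$, so $\bar\rho_b>\rho_b$ by \eqref{strict}. The analogue of \eqref{envelope} holds for $\bar\cP$, and $\bar\cP(b)+\frac12\log(eb)\to0$ as $b\to\infty$. Since $\bar\cP(0)=-1/r$, we conclude that $\phi_r=\frac12\int_0^\infty(\bar\rho_b-\rho_b)\,db>0$.
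\end{proof}

\section{The threshold and the classical cases}

Every sequence $r(n)\ge r_0$ has a subsequence covered by Theorem \ref{T2} or Theorem \ref{T3}. Hence $\log W$ is asymptotically normal along every such sequence, if we standardize it by its mean and variance when $r\le\log^2n$ and divide it by $\sigma$ otherwise. For the volume itself there are three regimes.

\begin{corollary}\label{C1}
Let $r=2\log_2n-3\log_2\log_2n+x_n$ be bounded away from zero.
\begin{enumerate}
\item[{\rm (a)}] If $x_n\to\infty$, then $\Var W\sim\sigma^2\to0$ and $(W-1)/\sigma\tod\xi$.
\item[{\rm (b)}] If $x_n\to x\in\R$, then $W\tod e^{s\xi-s^2/2}$ and $\Var W\to e^{s^2}-1$, where $s^2=2^{-x/2}/(2\sqrt\pi)$.
\item[{\rm (c)}] If $x_n\to-\infty$, then $W\to0$ in probability and $\Var W\to\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $r\to\infty$, then \eqref{sigmasmall} and Lemma \ref{large} show that $\sigma^2$ tends to $0$, $s^2$ and $\infty$, respectively, and we apply Theorems \ref{T1} and \ref{T2}. In case (c) there may also be subsequences along which $r$ converges. There $W\to0$ in probability by Theorem \ref{T3}, and $\E W=1$ forces $\Var W\to\infty$.
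\end{proof}

Part (a) contains the following sharpening of the results of \cite{AS,HH}.

\begin{corollary}\label{C2}
Let $r=an$ with fixed $a>0$. Then $(W-1)/\sqrt{\Var W}\tod\xi$, and $\Var W$ is asymptotically equal to \eqref{sigma}. In particular, the volume of the typical Poisson-Voronoi cell of unit intensity is asymptotically normal, and its variance is
\[
(1+o(1))\,\frac{3\sqrt{6\pi}}{16\sqrt n}\Big(\frac{16}{27}\Big)^{n/2}.
\]
\end{corollary}

In the stationary case the system \eqref{system} can be solved explicitly.

\begin{corollary}\label{C3}
Let $r=1$ and $J:=\int_\R\Phi'(u)^2/\Phi(u)\,du$. Then $W^{1/n}\to J^{-1}\sqrt{e/(2\pi)}$ in probability, and Theorem \ref{T3} holds with
\[
\varsigma_1^2=\frac1J\int_\R\Phi(u)\log^2\Phi(u)\,du-\frac12.
\]
\end{corollary}
\begin{proof}
For $r=1$ and $q=v$ we have $\A[f(y)]=\sqrt{2\pi v}\int_\R f(u)\Phi(u)\,du$. Since $\int\tau\Phi=\int\lambda^2\Phi=J$, the solution of \eqref{system} for $b=0$ is $q=v=1/(2\pi J^2)$.
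\end{proof}

\begin{remark}
Numerically, $J\approx0.9032$, $J^{-1}\sqrt{e/(2\pi)}\approx0.728$ and $\varsigma_1^2\approx0.82$. The integral $J$ also occurs in the replica analysis of a perceptron learning from many examples; cf.\ \cite{GT}.
\end{remark}

\appendix
\section{Auxiliary inequalities}

Here $r_0\le r\le\log^2n$. In this range, $m_r\ge c$ and $\E_g\|g\|^{j}\le(n+j+2)^{j/2}\le Cn^{j/2}$ for $0\le j\le2r$.

\begin{lemma}\label{radii}
With constants depending only on $r_0$, we have $\E\log\mathsf N(\sqrt{nb}\,Z_0)\ge-Cnb^{-r/2}$ for $b>0$, and
\[
\PP(\varrho>\rho)\le(C/\rho)^{cn},\qquad\bar\mu(\R^n\setminus\rho B^n)\le(C/\rho)^n\qquad\text{for }\rho>0.
\]
\end{lemma}
\begin{proof}
By \v Sid\'ak's inequality \cite{Si}, the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Hence $\mathsf N(\sqrt{nb}\,Z_0)\ge\prod_{h\in\eta}(2\Phi(u_h)-1)$, where $u_h:=\sqrt{nb}\,t/\|g\|$. The $u_h$ form a Poisson process with intensity at most $Cnb^{-r/2}m_r^{-1}u^{r-1}du$. For $\theta:=r_0/2$ we get
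\[
\E\,\mathsf N(\sqrt{nb}\,Z_0)^{-\theta}\le\exp\Big(\frac{Cn}{b^{r/2}m_r}\int_0^\infty\big((2\Phi(u)-1)^{-\theta}-1\big)u^{r-1}du\Big)\le\exp(Cnb^{-r/2}),
\]
because the integrand is at most $Cu^{r-1-\theta}$ for $u\le1$ and at most $C(1-\Phi(u))u^{r-1}$ for $u\ge1$. Jensen's inequality gives the first assertion. Since $\mathsf N(\sqrt n\,Z_0)\le C^nV_n(Z_0)/\kappa_n$, we also obtain $\PP(V_n(Z_0)<\kappa_n\rho^{-n})\le(C/\rho)^{\theta n}$.

For $\|x\|\ge C$ we have $\|x\|^r/r\ge4\log\|x\|$. Thus $\E V_n(Z_0\setminus\rho B^n)\le\kappa_n\rho^{-3n}$ for $\rho\ge C$. As $\bar V\ge\kappa_ne^{-n/r}$, this proves the bound for $\bar\mu$. If $Z_0$ contains a point $x$ with $\|x\|>3\rho$, then $\frac12(x+(Z_0\cap\rho B^n))\subset Z_0\setminus\rho B^n$, and hence $V_n(Z_0)\le2^{n+1}V_n(Z_0\setminus\rho B^n)$. Markov's inequality now gives $\PP(Z_0\not\subset3\rho B^n)\le(C/\rho)^{\theta n}+2^{n+1}\rho^{-2n}$ for $\rho\ge C$.
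\end{proof}

Part (a) of the last lemma is a variant of Talagrand's estimates for the measure of a random half-space in \cite{Ta}.

\begin{lemma}\label{tails}
Let $\mu$ be a probability measure on $RB^n$, let $L=L_\mu$, and put
\[
T(g):=\log\int e^{|\ip gx|}\mu(dx),\qquad Q(g):=2+T(g)+L(g,-1).
\]
In {\rm (a)} and {\rm (b)}, assume that $\mu$ has a Lebesgue density at most $C_0^n/\kappa_n$ or a $\nu$-density at most $C_0^n$. The constants may depend on $C_0$.
\begin{enumerate}
\item[{\rm (a)}] We have $\PP_g(Q>\ell)\le Ce^{-c\ell}$ for $0\le\ell\le n$, and $L(g,t-1)\le Q\min\{1,e^{Q-t}\}$ for $t\ge0$.
\item[{\rm (b)}] We have $\Lambda(L>\ell)\le Cn\,r^re^{-c\ell}$ for $1\le\ell\le n$.
\item[{\rm (c)}] We have $\Lambda(\X)\le e^{C\log^3n}$. If $\mu$ has a Lebesgue density which is nonincreasing along rays, then $\int L^jd\Lambda\le e^{C\log^3n}$ for $j=1,\dots,6$.
\end{enumerate}
\end{lemma}
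\begin{proof}
(a) There is a constant $\delta>0$ such that two independent points with law $\mu$ have distance less than $\delta$ with probability at most $e^{-n}$. Let $C\le\ell\le n/2$, and sample $N=\lfloor e^\ell/4\rfloor$ independent points $x_j$ from $\mu$. If $L(g,-1)>\ell$, then with probability at least $1/2$ these points are $\delta$-separated and satisfy $\max_j\ip{-g}{x_j}<1$. For fixed $\delta$-separated points in $RB^n$, Sudakov's inequality gives $\E_g\max_j\ip{-g}{x_j}\ge c\delta\sqrt{\log N}$. The maximum is $R$-Lipschitz in $g$, so Gaussian concentration gives $\PP_g(\max_j\ip{-g}{x_j}<1)\le e^{-c\ell}$; see \cite{LT} for both facts. By Fubini's theorem, $\PP_g(L(g,-1)>\ell)\le2e^{-c\ell}$. Since $\E_ge^T\le2e^{R^2/2}$, the first assertion follows after adjusting the constants.

We always have $L(g,t-1)\le L(g,-1)\le Q$. By Markov's inequality, $p(g,t)\le e^{T-t}$. For $t\ge Q$ this gives $p(g,t-1)\le e^{Q-t-1}\le1/2$, and hence $L(g,t-1)\le2p(g,t-1)\le e^{Q-t}$.

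(b) If $L(g,t)>\ell\ge1$, then $Q>\ell$ and $p(g,t)>1/e$, so that $t<T+1$. Therefore $\Lambda(L>\ell)\le Cn\,\E_g[(T+1)^r\mathbf 1\{Q>\ell\}]$. Now use the Cauchy-Schwarz inequality and $(T+1)^{2r}\le r^{2r}e^{T+1}$.

(c) For $u:=t/(R\|g\|)\le1$, the half-space $h^-$ contains $uRB^n$, which has measure at least $u^n$. Thus $L\le n\log_+(R\|g\|/t)$, and $\int L^jd\Lambda\le j!\,(n/r)^{j+1}R^r\,\E_g\|g\|^r/m_r$. For $j=0$ this expression equals $\Lambda(\X)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AS} K.~Alishahi and M.~Sharifitabar. Volume degeneracy of the typical cell and the chord length distribution for Poisson-Voronoi tessellations in high dimensions. \emph{Adv. Appl. Prob.} 40 (2008), 919--938.
\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems. \emph{J. Funct. Anal.} 22 (1976), 366--389.
\bibitem{CCM} F.~Camilli, P.~Contucci and E.~Mingione. The replica-symmetric formula for the Shcherbina-Tirozzi model. arXiv:2612.04291.
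\bibitem{CDP} W.-K.~Chen, P.~Dey and D.~Panchenko. Fluctuations of the free energy in the mixed $p$-spin models with external field. \emph{Probab. Theory Related Fields} 168 (2017), 41--53.
\bibitem{CS} M.~Cule and R.~Samworth. Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \emph{Electron. J. Stat.} 4 (2010), 254--270.
\bibitem{DF} P.~Diaconis and D.~Freedman. Asymptotics of graphical projection pursuit. \emph{Ann. Statist.} 12 (1984), 793--815.
\bibitem{DGHL} H.~Du, S.~Gong, B.~Huang and Z.~Li. Free energy fluctuations of symmetric perceptron models up to and including criticality. arXiv:2610.31736.
\bibitem{Ga} E.~Gardner. The space of interactions in neural network models. \emph{J. Phys. A} 21 (1988), 257--270.
\bibitem{GT} G.~Gy\"orgyi and N.~Tishby. Statistical theory of learning a rule. In \emph{Neural Networks and Spin Glasses}, World Scientific, 1990.
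\bibitem{HH} J.~H\"orrmann and D.~Hug. On the volume of the zero cell of a class of isotropic Poisson hyperplane tessellations. \emph{Adv. Appl. Prob.} 46 (2014), 622--642.
\bibitem{HHRT} J.~H\"orrmann, D.~Hug, M.~Reitzner and C.~Th\"ale. Poisson polyhedra in high dimensions. \emph{Adv. Math.} 281 (2015), 1--39.
\bibitem{IKM} M.~Irlbeck, Z.~Kabluchko and T.~M\"uller. On the shape of the typical Poisson-Voronoi cell in high dimensions. arXiv:2506.02607.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{OR} E.~O'Reilly. Thin-shell concentration for zero cells of stationary Poisson mosaics. arXiv:1809.04134.
\bibitem{PSTU} G.~Peccati, J.~L.~Sol\'e, M.~S.~Taqqu and F.~Utzet. Stein's method and normal approximation of Poisson functionals. \emph{Ann. Prob.} 38 (2010), 443--478.
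\bibitem{Sa} M.~R.~Sampford. Some inequalities on Mill's ratio and related functions. \emph{Ann. Math. Statist.} 24 (1953), 130--132.
\bibitem{ST} M.~Shcherbina and B.~Tirozzi. Rigorous solution of the Gardner problem. \emph{Comm. Math. Phys.} 234 (2003), 383--422.
\bibitem{Si} Z.~\v Sid\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62 (1967), 626--633.
\bibitem{Ta} M.~Talagrand. \emph{Mean Field Models for Spin Glasses}, Volumes I and II. Springer, 2011.
\end{thebibliography}
\end{document}
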